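\documentclass{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BM}{\overline{H}{}^{G}}

\title{A short computation of the rational cohomology ring of the moduli space of GIT-stable plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Dolgikh and Gorinov recently found the rational cohomology ring and the mixed Hodge structure of the moduli space of plane quartics with at most nodes and cusps.
	Their argument starts from the cohomology of the space of equations, obtained in a separate paper by a conical resolution, and continues with spectral sequences and computer algebra.
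	We give a short direct proof that needs none of these.
	The discriminant is cut into two pieces, each is examined only near its top dimension, and the relations are found by hand.
	The cohomology of the space of equations then follows as a consequence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The moduli space of GIT-stable plane quartics is a six-dimensional variety that contains the moduli space of non-hyperelliptic curves of genus three as a dense open subset.
Its rational cohomology ring was determined by Dolgikh and Gorinov \cite{DG26}.
The purpose of this paper is to give a simpler proof of their theorem.

The group $G = \GL_3(\C)$ acts on the space $\Pi = \C[x,y,z]_4 \cong \C^{15}$ of quartic forms by $(h \cdot F)(v) = F(h^{-1}v)$.
By a \emph{triple point} of a curve we mean a point of multiplicity at least three.
A \emph{tacnode} is a double point at which, in suitable affine coordinates $(u,v)$, the equation has quadratic part $v^2$ and no term $u^3$.
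Equivalently, the singularity is analytically $v^2 = u^m$ with $m \geq 4$, or $v^2 = 0$.
Write $\Sigma \subset \Pi$ for the set of forms with a triple point or a tacnode, the zero form included, and put
\[
	\UU = \Pi \setminus \Sigma , \qquad M = \UU / G .
\]
The forms in $\UU$ are exactly the GIT-stable ones \cite[Chapter 4, \S 2]{MFK94}, and $M$ is their moduli space.
This criterion is the only result about quartics that we quote.

All coefficients are rational, and $\Q(-j)$ is the Tate Hodge structure of weight $2j$.
Let
\[
	S = H^*(BG) = \Q[s_1,s_2,s_3] ,
\]
where $s_i$, of degree $2i$, is the $i$-th Chern class of the standard representation.
The stabilisers of $G$ on $\UU$ are finite, so $H^*(M)$ equals the equivariant cohomology $H^*_G(\UU)$ and is an $S$-algebra.

\begin{alphatheorem}[{\cite[Theorem A]{DG26}}]
	\label{thm:A}
	The cohomology of $M$ has the following description.
	\begin{enumerate}
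		\item[(1)] Its non-zero groups, as mixed Hodge structures, are
		\[
			\begin{array}{c|ccccc}
				n      & 0     & 2      & 4                 & 6                 & 8      \\ \hline
				H^n(M) & \Q(0) & \Q(-1) & \Q(-2)^{\oplus 2} & \Q(-3)^{\oplus 2} & \Q(-4)
			\end{array}
		\]
		\item[(2)] The homomorphism $S \to H^*(M)$ is onto, and its kernel is the ideal $I$ generated by
		\[
			72s_1^3 - 39s_1s_2 + 7s_3 , \quad
			s_1^4 - \tfrac{25}{369}s_2^2 , \quad
			s_1^2s_2 - \tfrac{17}{123}s_2^2 , \quad
			s_1s_3 - \tfrac{3}{41}s_2^2 , \quad
			s_1s_2^2 .
		\]
	\end{enumerate}
\end{alphatheorem}

In \cite{DG26} this is deduced from the groups $H^*(\UU)$.
Our proof does not use them, so the deduction can be run in the opposite direction.

\begin{alphatheorem}[{\cite[Theorem A]{Dol26a}, \cite[Theorem B]{DG26}}]
	\label{thm:B}
	The non-zero cohomology groups of $\UU$ are
	\[
		\setlength{\arraycolsep}{3pt}
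		\begin{array}{c|ccccccccc}
			n        & 0     & 5      & 7                 & 9      & 10     & 12                & 14     & 15     & 17      \\ \hline
			H^n(\UU) & \Q(0) & \Q(-3) & \Q(-4)^{\oplus 2} & \Q(-5) & \Q(-6) & \Q(-7)^{\oplus 3} & \Q(-8) & \Q(-9) & \Q(-10)
		\end{array}
	\]
	There is a ring isomorphism $H^*(\UU) \cong \Lambda[\eta] \otimes (\Q \oplus N)$, where $\eta$ has degree $5$, the space $N$ has a basis in degrees $7, 7, 9, 10, 12$, and $N \cdot N = 0$.
\end{alphatheorem}

\subsection*{Related work}

The cohomology of the moduli space of smooth quartics is due to Looijenga \cite{Loo93}, and that of nodal quartics to Berdnikov, Gorinov and Konovalov \cite{BGK23}.
For GIT-stable quartics, Dolgikh \cite{Dol26a} found the groups $H^*(\UU)$ from a conical resolution of $\Sigma$.
Dolgikh and Gorinov \cite{DG26} recover the Betti numbers of $M$ from these groups by two spectral sequences, and they obtain the relations by integrating multiples of an Euler class over the flag variety with SageMath.
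The space $\UU/\C^{\times}$ is treated in \cite{Dol26b}.
We take from \cite{Dol26a, DG26} the bundle of tacnodal forms over the flag variety and the Euler class \eqref{eq:euler}, but we rely on none of their results.

Ascher and Lee \cite{AL26} present the Chow ring of the stack of stable quartics by four relations, of the same degrees as those in \eqref{eq:relations} below.
They also show that the cohomology of the larger stack of semistable quartics is algebraic.
To pass from the Chow ring of $M$ to Theorem~\ref{thm:A} one must still exclude non-algebraic classes on $M$, and this is where \cite{DG26} needs the conical resolution.

The general tools used here are old.
Computing equivariant cohomology one stratum at a time is the method of Atiyah and Bott \cite{AB83} and Kirwan \cite{Kir84}; see \cite{FNR06} for a related treatment of binary forms.
Deriving relations on a quotient from products of torus weights goes back to Ellingsrud and Str{\o}mme \cite{ES89}.
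Section~\ref{sec:equations} is a hands-on case of the description of ordinary cohomology as the Koszul homology of pure equivariant cohomology \cite{FW05}, and the agreement of the two for $\UU$ was observed in \cite[Appendix D]{DG26}.

\subsection*{Strategy of the proofs}

The point of the proof is that very little of $\Sigma$ has to be understood.
Since $M$ has complex dimension six and its GIT boundary is connected, $H^k(M)$ is in question only for $k \leq 10$.
In this range the equivariant Borel--Moore homology of $\Sigma$ can be computed as if each quartic had a single triple point or a single tacnode.
In Section~\ref{sec:discriminant} we show that it has room for at most $1$, $3$ and $5$ independent classes in degrees $6$, $8$ and $10$, and for nothing else.

In Section~\ref{sec:ring} we expand one Euler class and find exactly $1$, $3$ and $5$ independent relations in these degrees.
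All the homology of $\Sigma$ in our range is thus spent on relations, and none is left to produce new classes on $M$.
This proves Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is derived from it in Section~\ref{sec:equations}.
The standard facts (E1)--(E5) about equivariant cohomology that we use are stated in Appendix~\ref{sec:facts}.

\section{Equivariant homology of the discriminant \texorpdfstring{$\Sigma$}{}}
\label{sec:discriminant}

We write $\BM_*$ for equivariant Borel--Moore homology.
It is indexed so that $\BM_{30-k}(\Pi) = S^k$, the part of $S$ of degree $k$.
This section proves the following bound.

\begin{proposition}
	\label{prop:bound}
	For $k = 6, 8, 10$, the dimension of $\BM_{30-k}(\Sigma)$ is at most $1, 3, 5$ respectively.
	For all other $k \leq 11$ this group is zero.
\end{proposition}

Let $\Sigma_3 \subset \Sigma$ be the closed subset of forms with a triple point, and let $\Sigma_2 = \Sigma \setminus \Sigma_3$.
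We desingularise each piece by marking the singular point.
The next lemma will show that this does not change the homology in our range.

\begin{lemma}
	\label{lem:marking}
	Let $\nu \colon X \to Y$ be a proper surjective morphism of $G$-varieties, with $X$ smooth and irreducible of dimension $d$.
	Let $W \subset X$ be an irreducible closed invariant subset of codimension three.
	Suppose that $W$ contains every fibre that has more than one point, and that some fibre meeting $W$ is finite.
	Then $\BM_{2d-j}(Y) \cong H^j_G(X)$ for $j \leq 5$.
\end{lemma}

\begin{proof}
	We have $W = \nu^{-1}(\nu(W))$, and $X \setminus W \to Y \setminus \nu(W)$ is a proper bijection, hence a homeomorphism.
	The map $W \to \nu(W)$ is a generically finite map of irreducible varieties of dimension $d-3$.
	By (E1) it is an isomorphism on $\BM_n$ for $n \geq 2d-6$.
	The five lemma, applied to the long exact sequences of $W \subset X$ and $\nu(W) \subset Y$, gives $\BM_n(X) \cong \BM_n(Y)$ for $n \geq 2d-5$.
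	Now apply Poincar\'e duality on $X$.
\end{proof}

Fix the point $p = (1:0:0)$ and the line $l = \{z = 0\}$.
Let $P \supset B$ be the stabilisers in $G$ of $p$ and of the flag $(p,l)$, and let $T \subset B$ be the diagonal torus.
Then $H^*(BT) = \Q[a,b,c]$, the $s_i$ are the elementary symmetric functions of $a,b,c$, and the monomial $x^iy^jz^k$ has weight $-(ia+jb+kc)$.

\subsection{Triple points}

\begin{lemma}
	\label{lem:triple}
	The group $\BM_{30-k}(\Sigma_3)$ has dimension $1, 2$ for $k = 8, 10$, and is zero for all other $k \leq 11$.
\end{lemma}

\begin{proof}
	The forms with a triple point at $p$ are the forms $xf_3(y,z) + f_4(y,z)$.
	So the pairs $(F,p')$ with $p'$ a triple point of $F$ make up a vector bundle $X$ of rank $9$ over $G/P = \PP^2$.
	It has dimension $11$ and maps properly onto $\Sigma_3$.

	If $(1:0:0)$ and $(0:1:0)$ are both triple points of $F$, then $F$ has degree at most one in $x$ and in $y$, so $z^2$ divides $F$.
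	Hence every fibre with more than one point lies in
	\[
		W = \{ (L^2Q,\, p') \mid \deg L = 1,\ \deg Q = 2,\ L(p') = Q(p') = 0 \} .
	\]
	The part of $W$ over $p$ is the affine cone over the image of a finite morphism $\PP^1 \times \PP^4 \to \PP^8$.
	Thus $W$ is closed and irreducible of codimension three.
	The form $xyz^2$ has exactly two triple points, so Lemma~\ref{lem:marking} applies.
	For $k \leq 11$ it identifies $\BM_{30-k}(\Sigma_3)$ with $H^{k-8}_G(X) = H^{k-8}(BP)$.
	By (E2), $H^*(BP) = H^*(B\GL_1 \times B\GL_2)$ is a polynomial ring with generators in degrees $2, 2, 4$.
\end{proof}

\subsection{Tacnodes}

Let $E \subset \Pi$ be the $B$-invariant subspace of dimension $9$ consisting of the forms
\begin{equation}
	\label{eq:form}
	F = \lambda x^2z^2 + 2xz\, q(y,z) + g(y,z) , \qquad
	q = \sum_{i=0}^2 q_i y^{2-i}z^i , \quad g = \sum_{i=0}^4 g_i y^{4-i}z^i .
\end{equation}
Those with $\lambda \neq 0$ are the forms that have a tacnode at $p$ with tangent $l$.
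Those with $\lambda = 0$ are the forms $xf_3 + f_4$ with $z \mid f_3$, and any form with a triple point can be brought to this shape.
Therefore $\Sigma = G \cdot E$, and in particular $\Sigma$ is irreducible.

Completing the square in \eqref{eq:form} gives
\begin{equation}
	\label{eq:square}
	\lambda F = (\lambda xz + q)^2 - \Delta , \qquad \text{where } \Delta = q^2 - \lambda g \in \C[y,z]_4 .
\end{equation}

\begin{lemma}
	\label{lem:slice}
	The set $\Omega = E \setminus \Sigma_3$ is given by the conditions $\lambda \neq 0$ and $(q_0,g_0,g_1) \neq (0,0,0)$.
	If $F \in \Omega$ has a tacnode other than $p$, then $\Delta$ is the fourth power of a linear form, possibly zero.
\end{lemma}

\begin{proof}
	If $\lambda = 0$, then $p$ is a triple point.
	If $q_0 = g_0 = g_1 = 0$, then $F = z^2Q$ has a triple point wherever $z = Q = 0$.
	Assume that neither happens, and consider a singular point other than the double point $p$.

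	If it lies on $l$, it is of the form $(x_0:1:0)$.
	In the chart $y = 1$ we have $F \equiv g_0 + (2q_0x + g_1)z$ modulo $z^2$.
	So $g_0 = 0$ and $g_1 = -2q_0x_0$, which forces $q_0 \neq 0$.
	Then $F = z \bigl( 2q_0(x-x_0) + z(\cdots) \bigr)$, and the point is a node.

	Otherwise it lies in the chart $z = 1$, on which $w = \lambda x + q(y,1)$ and $y$ are coordinates.
	By \eqref{eq:square} the curve there is $w^2 = \Delta(y,1)$.
	It has no triple point, and it has a tacnode only if $\Delta(y,1)$ is zero or has a root of multiplicity four.
\end{proof}

\begin{lemma}
	\label{lem:tacnode}
	The group $\BM_{30-k}(\Sigma_2)$ has dimension $1, 2, 3$ for $k = 6, 8, 10$, and is zero for all other $k \leq 11$.
\end{lemma}

\begin{proof}
	The preimage of $\Sigma_2$ under the proper surjection $G \times_B E \to \Sigma$ is $X = G \times_B \Omega$, which is smooth and irreducible of dimension $12$.
	The fibre of $X \to \Sigma_2$ over $F$ is the set of tacnodes of $F$.

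	Let $W_0 \subset \Omega$ be the subset on which $\Delta$ is a fourth power.
	It is $B$-invariant, because $4z^2\Delta$ is the discriminant of $F$ as a polynomial in $x$.
	The fourth powers form a closed irreducible surface in $\C[y,z]_4 \cong \C^5$, and $(\lambda, q, \Delta)$ are coordinates on $\{\lambda \neq 0\} \subset E$.
	So $W = G \times_B W_0$ is closed and irreducible of codimension three in $X$.
	By Lemma~\ref{lem:slice} it contains every fibre with more than one point, and $x^2z^2 - y^4 \in W_0$ has exactly two tacnodes.
	Lemma~\ref{lem:marking} and (E2) now give
	\[
		\BM_{30-k}(\Sigma_2) \cong H^{k-6}_G(X) = H^{k-6}_T(\Omega) \qquad \text{for } k \leq 11 .
	\]

	By Lemma~\ref{lem:slice}, $\Omega = \C^{\times} \times (\C^3 \setminus 0) \times \C^5$.
	Up to sign, $T$ acts with weight $2(a+c)$ on the first factor and with weights $a+2b+c$, $4b$, $3b+c$ on the second.
	Two Gysin sequences (E3) yield
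	\[
		H^*_T(\Omega) = \Q[a,b,c] / \bigl( a+c,\ b^2(3b+c) \bigr) .
	\]
	This ring has dimensions $1, 2, 3$ in degrees $0, 2, 4$ and is zero in odd degrees.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{prop:bound})]
	Apply Lemmas~\ref{lem:triple} and~\ref{lem:tacnode} to the exact sequence
	\[
		\BM_n(\Sigma_3) \to \BM_n(\Sigma) \to \BM_n(\Sigma_2) . \qedhere
	\]
\end{proof}

\section{Cohomology ring of the moduli space \texorpdfstring{$M$}{}}
\label{sec:ring}

\subsection{The Euler class and the relations}

Consider the following elements of $S$, of degrees $6$, $8$, $8$ and $10$:
\begin{equation}
	\label{eq:relations}
	\begin{aligned}
		r_3  & = 72s_1^3 - 39s_1s_2 + 7s_3 ,    & \qquad r_4 & = -63s_1^2s_2 + 37s_1s_3 + 6s_2^2 , \\
		r_4' & = (9s_1^2 + s_2)(3s_1^2 - s_2) , & r_5        & = (11s_1^2 - s_2)s_3 .
	\end{aligned}
\end{equation}

\begin{proposition}
	\label{prop:relations}
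	The classes $r_3, r_4, r_4', r_5$ vanish in $H^*_G(\UU)$.
\end{proposition}

\begin{proof}
	The $T$-module $\Pi/E$ has the basis $x^4, x^3y, x^3z, x^2yz, x^2y^2, xy^3$.
	Its Euler class is therefore
	\begin{equation}
		\label{eq:euler}
		e = 8\psi \cdot (a+b)(a+3b) , \qquad \text{where } \psi = a(3a+b)(3a+c)(2a+b+c) .
	\end{equation}
	Since $\UU$ does not meet $E$, it maps $T$-equivariantly to $(\Pi/E) \setminus 0$.
	So $e = 0$ in $H^*_T(\UU)$.
	By (E4), $H^*_T(\UU)$ is a free $H^*_G(\UU)$-module on $1, a, a^2, b, ab, a^2b$, and all coefficients of $e$ in this basis must vanish.

	To find them, use $b + c = s_1 - a$, $bc = a^2 - s_1a + s_2$ and $a^3 = s_1a^2 - s_2a + s_3$.
	These give
	\begin{align*}
		\psi        & = a(7a^2 + 2s_1a + s_2)(a + s_1) = (9s_1a^2 - 6s_2a + 7s_3)(a + s_1) \\
		            & = 6(3s_1^2 - s_2)a^2 + (7s_3 - 15s_1s_2)a + 16s_1s_3 ,               \\
		(a+b)(a+3b) & = (a + 3s_1)(b - 2a + 9s_1) - 3(9s_1^2 + s_2) .
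	\end{align*}
	The terms of $e$ containing $b$ show that $(a + 3s_1)\psi = 0$ in $H^*_T(\UU)$.
	The remaining terms then show that $(9s_1^2 + s_2)\psi = 0$.
	The coefficient of $a^2$ in the second expression is $6r_4'$, and one more reduction of $a^3$ turns the first into
	\[
		(a + 3s_1)\psi = r_3a^2 + r_4a + 6r_5 . \qedhere
	\]
\end{proof}

\begin{lemma}
	\label{lem:ideal}
	The ideal $I$ of Theorem~\ref{thm:A} equals $(r_3, r_4, r_4', r_5)$, and it has dimensions $1, 3, 5$ in degrees $6, 8, 10$.
	The ring $R = S/I$ has dimensions $1, 1, 2, 2, 1$ in degrees $0, 2, 4, 6, 8$ and is zero in all other degrees.
	Moreover, $R/s_1R = \Q[s_2]/(s_2^2)$.
\end{lemma}

\begin{proof}
	Let $K$ be the ideal generated by the first four generators of $I$.
	In the basis $s_1^4$, $s_1^2s_2$, $s_1s_3$, $s_2^2$ of $S^8$, the three generators of degree $8$ span the hyperplane orthogonal to $(25, 51, 27, 369)$.
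	The classes $s_1r_3$, $r_4$, $r_4'$ have coordinates
	\[
		(72, -39, 7, 0) , \qquad (0, -63, 37, 6) , \qquad (27, -6, 0, -1) .
	\]
	These vectors lie in the hyperplane, and they are independent: deleting the second coordinate leaves the determinant $-1530$.
	So $K = (r_3, r_4, r_4')$, and $\dim K^8 = 3$.

	Put $m = s_1s_2^2/369$.
	Multiplying the generators of degree $8$ by $s_1$, and $r_3$ by $s_2$, we find that modulo $K$
	\[
		s_1^5 \equiv 25m , \qquad s_1^3s_2 \equiv 51m , \qquad s_1^2s_3 \equiv 27m , \qquad 7s_2s_3 \equiv 10719m .
	\]
	Thus $I = K + (m)$ contains all five monomials of degree $10$.
	Also $7r_5 \equiv -8640m$, so $I = K + (r_5)$.

	Setting $s_1 = 0$ in the generators of $I$ gives $R/s_1R = \Q[s_2]/(s_2^2)$.
	Hence $R^k = s_1R^{k-2}$ for $k \geq 6$, and $R^{10} = 0$ implies that $R$ vanishes in all higher degrees.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof (Theorem~\ref{thm:A})]
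	By (E1), the closed subset $\Sigma \subset \Pi$ gives an exact sequence
	\[
		\BM_{30-k}(\Sigma) \xrightarrow{\ \gamma_k\ } S^k \longrightarrow H^k(M) \longrightarrow \BM_{29-k}(\Sigma) \xrightarrow{\ \gamma_{k+1}\ } S^{k+1} .
	\]
	The image of $\gamma_k$ contains $I^k$, by Proposition~\ref{prop:relations} and Lemma~\ref{lem:ideal}.
	For $k \leq 11$, its source has dimension at most $\dim I^k$, by Proposition~\ref{prop:bound}.
	So for $k \leq 11$ the map $\gamma_k$ is injective with image $I^k$.
	It follows that the ring homomorphism $R \to H^*(M)$ is bijective in degrees up to $10$.
	In particular $H^1(M) = H^{10}(M) = 0$.

	For part (2) it remains to see that $H^k(M) = 0$ for $k \geq 11$.
	By Poincar\'e duality (E5), this says that $H^0_c(M) = H^1_c(M) = 0$.
	Let $\overline{M} = \PP(\Pi)^{ss} /\!\!/ \SL_3(\C)$ be the GIT compactification, a normal irreducible projective variety.
	The boundary $D = \overline{M} \setminus M$ is non-empty, since a projective variety of dimension six has $H^{10} \neq 0$.
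	It is connected, being the image of an open subset of the irreducible variety $\Sigma$.
	The exact sequence
	\[
		0 \to H^0_c(M) \to H^0(\overline{M}) \to H^0(D) \to H^1_c(M) \to H^1(\overline{M})
	\]
	shows that $H^0_c(M) = 0$ and that $H^1_c(M)$ embeds in $H^1(\overline{M})$.
	As $\overline{M}$ is normal, $\pi_1(M) \to \pi_1(\overline{M})$ is onto, so $H^1(\overline{M})$ embeds in $H^1(M) = 0$.
	This proves part (2).

	The surjection $S \to H^*(M)$ is a morphism of mixed Hodge structures, and $S^{2j}$ is a sum of copies of $\Q(-j)$, by (E5).
	So part (1) follows from the dimensions in Lemma~\ref{lem:ideal}.
\end{proof}

\section{Cohomology of the space of equations \texorpdfstring{$\UU$}{}}
\label{sec:equations}

We descend from $G$ to the trivial group through $\SL_3$ and $\SL_2$.
The groups $G$, $\SL_3$ and $\SL_2$ act transitively on the non-zero vectors of the representations $\det$, $\C^3$ and $\C^2$ respectively.
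Up to unipotent radicals, the stabilisers are $\SL_3$, $\SL_2$ and the trivial group.
By (E2) and (E3), the three steps are therefore given by Gysin sequences with Euler classes $s_1$, $s_3$ and $s_2$.

\begin{proof}[Proof (Theorem~\ref{thm:B})]
	By Lemma~\ref{lem:ideal}, multiplication by $s_1$ on $R$ has cokernel $\langle 1, s_2 \rangle$.
	Comparing dimensions, its kernel consists of a line in degree $6$ and a line in degree $8$.
	So the non-zero parts of $A = H^*_{\SL_3}(\UU)$ are
	\[
		A^0 = \Q(0) , \qquad A^4 = \langle s_2 \rangle = \Q(-2) , \qquad A^7 = \Q(-4) , \qquad A^9 = \Q(-5) .
	\]
	In particular $s_3 = 0$ in $A$.
	Hence $H^*_{\SL_2}(\UU)$ is a free $A$-module on $1$ and a class spanning $H^5_{\SL_2}(\UU) = \Q(-3)$.

	Multiplication by $s_2$ on $A$ has cokernel $A^0 \oplus A^7 \oplus A^9$ and kernel $A^4 \oplus A^7 \oplus A^9$.
	In the last Gysin sequence, the first copy of $A$ thus contributes $\Q(0)$, $\Q(-4)$, $\Q(-5)$ in degrees $0, 7, 9$, and $\Q(-4)$, $\Q(-6)$, $\Q(-7)$ in degrees $7, 10, 12$.
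	The second copy contributes the same pieces, shifted by $5$ and tensored with $\Q(-3)$.
	Pieces of equal degree have equal Hodge type, so we obtain the table.

	For the products, let $C$ be a commutative cochain algebra over $\Q$ that models the homotopy quotient of $\UU$ by $\SL_3$.
	Up to homotopy, $\UU$ is a principal $\SL_3$-bundle over this quotient.
	It is therefore modelled by $C \otimes \Lambda[\xi_3, \xi_5]$, where $d\xi_3$ and $d\xi_5$ are cocycles in $C$ representing $s_2$ and $s_3$ \cite[Section 15(f)]{FHT01}.
	By the description of multiplication by $s_2$ above, the subalgebra $C' = C \otimes \Lambda[\xi_3]$ has cohomology $\Q \oplus N$, where $N$ has a basis in degrees $7, 7, 9, 10, 12$.
	Then $N \cdot N = 0$ for degree reasons.
	Since $H^6(C') = 0$, we can subtract an element of $C'$ from $\xi_5$ to obtain a cocycle $\eta$.
	The model becomes $C' \otimes \Lambda[\eta]$ with $d\eta = 0$, which gives the ring structure.
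\end{proof}

\section*{Tool use disclosure}

This paper was written by an AI model (Claude).
No computer algebra was used.

\appendix

\section{Equivariant cohomology and Borel--Moore homology}
\label{sec:facts}

For a linear algebraic group $\Gamma$ acting on a complex variety $Y$, we write $H^*_\Gamma(Y) = H^*(Y \times_\Gamma E\Gamma)$.
The groups $\BM_n(Y)$, $n \in \mathbb{Z}$, are the Borel--Moore homology groups of $Y \times_G EG$, computed on a finite-dimensional approximation, with the degree lowered by the real dimension of the approximation of $BG$ \cite[Section 2.8]{EG98}.
Facts (E1)--(E4) are the usual non-equivariant statements, applied to these approximations.

\begin{enumerate}
	\item[(E1)] A closed invariant subset $Z \subset Y$ gives a long exact sequence
	\[
		\cdots \to \BM_n(Z) \to \BM_n(Y) \to \BM_n(Y \setminus Z) \to \BM_{n-1}(Z) \to \cdots ,
	\]
	compatible with proper push-forward.
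	Let $Y$ be irreducible of dimension $d$.
	Then $\BM_n(Y) = 0$ for $n > 2d$, and $\BM_{2d}(Y)$ is the line spanned by the fundamental class.
	A proper, surjective, generically finite map multiplies this class by its degree.
	If $Y$ is also smooth, then $\BM_{2d-j}(Y) \cong H^j_G(Y)$, compatibly with restriction to open subsets.

	\item[(E2)] For a closed subgroup $\Gamma' \subset \Gamma$ we have $H^*_\Gamma(\Gamma \times_{\Gamma'} Y) = H^*_{\Gamma'}(Y)$.
	Equivariant cohomology does not change if the group is replaced by a Levi subgroup, or the space by an equivariant vector bundle over it.

	\item[(E3)] A representation $V$ of $\Gamma$ of dimension $r$ gives a Gysin sequence
	\[
		\cdots \to H^{k-2r}_\Gamma(Y)(-r) \to H^k_\Gamma(Y) \to H^k_\Gamma \bigl( Y \times (V \setminus 0) \bigr) \to H^{k-2r+1}_\Gamma(Y)(-r) \to \cdots
	\]
	of $H^*_\Gamma(Y)$-modules and of mixed Hodge structures.
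	The first map is multiplication by the Euler class $c_r(V)$.
	For a torus, this class is the product of the weights of $V$.

	\item[(E4)] For a $G$-variety $Y$, the $H^*_G(Y)$-module $H^*_T(Y)$ is free on the classes $a^ib^j$ with $0 \leq i \leq 2$ and $0 \leq j \leq 1$.
	This is the projective bundle formula, applied twice.

	\item[(E5)] Equivariant cohomology carries a functorial mixed Hodge structure, in which $s_i$ has type $(i,i)$ \cite[Sections 8.3 and 9.1]{Del74}.
	Let $G$ act properly, with finite stabilisers, on a smooth variety $Y$ with geometric quotient $Y/G$, as it does on $\UU$.
	Then $H^*(Y/G) \to H^*_G(Y)$ is an isomorphism of rings and of mixed Hodge structures.
	The variety $Y/G$ has only finite quotient singularities, so it satisfies Poincar\'e duality over $\Q$.
\end{enumerate}

\end{document}
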